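\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corA}{Corollary A.1}
\newtheorem*{corB}{Corollary B.1}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\RR}{{\bf R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\begin{center}
{\LARGE Flops, small transitions and Gromov-Witten\\[4pt]
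invariants of 3-folds without a gluing formula}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\tableofcontents

\section{Introduction}

This paper concerns the change of the Gromov-Witten invariants of a 3-fold
under a flop or a small transition. Li and Ruan \cite{LR} determined this
change in every genus. For that purpose they constructed relative invariants
and proved a gluing formula for symplectic cutting. We prove their two main
theorems without either tool. The reason is that, for a suitable almost
complex structure, the curves being counted never enter the region where the
surgery takes place.

Both surgeries begin with a {\em small contraction} $p:M\to M_s$. Here $M$ is
a smooth projective 3-fold and $M_s$ is a projective 3-fold whose singular set
$S$ consists of finitely many rational double points. The set $E=p^{-1}(S)$ is
a finite union of curves, and $p$ identifies $M-E$ with $U=M_s-S$. The
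{\em flop} $p_f:M_f\to M_s$ is the opposite small resolution, with exceptional
set $E_f$. A {\em small transition} $M_e$ is a smoothing of $M_s$, either
projective or only symplectic. Precise definitions are in section 2. We do not
assume that $M$ is Calabi-Yau or that the double points are ordinary.

Removing a small neighborhood of $S$ from $M_s$ leaves a compact manifold with
boundary $V$, which lies in each of $M$, $M_f$, $M_e$. Moving 2-cycles into
$V$ defines an isomorphism and a surjection
$$
\varphi:H_2(M)\to H_2(M_f),\qquad \varphi_e:H_2(M)\to H_2(M_e).
$$
Homology has integer coefficients unless others are shown.

As in \cite{LR}, we work with the primitive invariants
$\Psi^X_{(A,g,m)}(\{\alpha_i\})$ of Ruan and Tian \cite{RT2}. They are defined
for every closed symplectic 6-manifold $X$, since all of these are
semipositive, and they agree with the invariants defined by virtual methods
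(\cite{R}; see also \cite[Theorem 6.3]{Hi}). They vanish unless
\begin{equation}\label{dim}
\sum_{i=1}^m(\deg\alpha_i-2)=2c_1(A).
\end{equation}
For $A\ne0$ and $\alpha\in H^2(X,\RR)$ they satisfy
\begin{equation}\label{div}
\Psi^X_{(A,g,m+1)}(\alpha,\alpha_1,\dots,\alpha_m)
=\alpha(A)\,\Psi^X_{(A,g,m)}(\alpha_1,\dots,\alpha_m).
\end{equation}
This relation also extends them to $2g+m<3$; the invariants of a class
containing no stable map are zero. We omit $m$ from the notation when $m=0$.

\begin{definition}\label{match}
Let $V$ be a compact oriented 6-manifold with boundary, embedded in closed
oriented 6-manifolds $X$ and $X'$. Classes $\alpha\in H^k(X,\RR)$ and
$\alpha'\in H^k(X',\RR)$ {\em match} over $V$ if either $k\le2$ and they have
the same restriction to $V$, or $k\ge3$ and they are Poincar\'e dual to the
images of a single class in $H_{6-k}(V,\RR)$.
\end{definition}

Li and Ruan use a map $\varphi^*$ on even cohomology. It is dual to $\varphi$
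(or $\varphi_e$) on $H^2$, Poincar\'e dual to a right inverse of that map on
$H^4$, and the obvious map on $H^0$ and $H^6$. The classes $\varphi^*\alpha'$
and $\alpha'$ always match, so the statements below contain theirs.

By an {\em exceptional curve} we mean a nonzero effective 1-cycle $\Gamma$
with connected support in $E$. It has a counterpart $\Gamma_f$ in $E_f$, and
$\varphi([\Gamma])=-[\Gamma_f]$ (Lemma \ref{flop}).

\begin{thmA}[Li-Ruan]
Let $\alpha_i\in H^*(M,\RR)$ and $\alpha_i'\in H^*(M_f,\RR)$ match. If
$A\in H_2(M)$ is not an integer multiple of the class of an exceptional curve,
then
\begin{equation}\label{A1}
\Psi^M_{(A,g,m)}(\{\alpha_i\})=\Psi^{M_f}_{(\varphi(A),g,m)}(\{\alpha'_i\}).
\end{equation}
For every exceptional curve $\Gamma$ and every $n\ne0$,
\begin{equation}\label{A2}
\Psi^M_{(n[\Gamma],g)}=\Psi^{M_f}_{(n[\Gamma_f],g)}.
\end{equation}
\end{thmA}

\begin{corA}
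If $M$ is Calabi-Yau and $A$ is as in Theorem A, then
$\Psi^M_{(A,g)}=\Psi^{M_f}_{(\varphi(A),g)}$.
\end{corA}

\begin{thmB}[Li-Ruan]
Let $\alpha_i\in H^*(M,\RR)$ and $\alpha_i'\in H^*(M_e,\RR)$ match. For
$0\ne B\in H_2(M_e)$,
\begin{equation}\label{B}
\Psi^{M_e}_{(B,g,m)}(\{\alpha'_i\})
=\sum_{\varphi_e(A)=B}\Psi^M_{(A,g,m)}(\{\alpha_i\}),
\end{equation}
and only finitely many terms of the sum are nonzero.
\end{thmB}

\begin{corB}
If $M$ is Calabi-Yau and $B\ne0$, then
$\Psi^{M_e}_{(B,g)}=\sum_{\varphi_e(A)=B}\Psi^M_{(A,g)}$.
\end{corB}

The corollaries are the case $m=0$. Li and Ruan also deduce that flops
preserve quantum cohomology and that small transitions are natural for it.
Those deductions \cite[section 6]{LR}, which follow Morrison and Tian, use the
gluing formula only through Theorems A and B, and we do not repeat them. Nor
do we reprove the gluing formula, which has many other uses.

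Every earlier proof of the full theorems that we know uses a degeneration
formula. Liu and Yau \cite{LY} gave an algebraic version of the argument of
\cite{LR}. Degeneration is also the method in the work on simple flops in
higher dimensions \cite{LLW1}, \cite{ILLW} and in recent work on flips
\cite{HSY}. For conifold transitions, the finiteness of the sum in (\ref{B})
and the role of odd classes are discussed in \cite{LLW2}. McLean \cite{Mc}
compares the small quantum products of birational Calabi-Yau manifolds by
Floer theory; that result is in genus zero.

The idea that the other curves should simply miss $E$ is old. Morrison
\cite[section 4.3]{Mo}, whose discussion builds on work of Witten \cite{Wt}
and of Aspinwall, Greene and Morrison, takes it as a genericity assumption for
rational curves on a Calabi-Yau 3-fold. Wilson \cite{Wi} uses almost complex
deformations and Gromov compactness to compute the genus zero invariants of
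exceptional classes locally. Our treatment of multiple covers adapts a
dimension count used by Zinger \cite[section 1.2]{Z}. The principle that an
isolated set of stable maps makes a local contribution to the invariant is
also familiar, for instance from \cite{Z} and \cite{IP}. What we add is the
observation that these ideas, with a compactness argument in the ambient
projective space, prove both theorems for all 3-folds, all genera and all
matching insertions.

Here is the proof in outline. Represent the insertions of degree at least
three by cycles in $U$. Keep the complex structure near $E$ and make it
generic elsewhere. By the maximum principle, a curve not contained in $E$
enters the region where the structure is generic. In real dimension six the
simple curves of class $C$ move in a family of dimension $2c_1(C)$, whatever
their genus. The cycles use up all of these parameters, and meeting $E$ would
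cost two more. So the curves through the cycles stay in a compact part of $U$.
By compactness the same is true on a nearby smoothing. The two sides of
(\ref{A1}), and of (\ref{B}), then count the same solutions of the same
equation.

The analytic input consists of transversality for simple curves, Gromov
compactness, and the definition of the invariants. These are stated as
Theorems \ref{trans}, \ref{gromov} and \ref{RT}. No result of \cite{LR} is
used.

Section 2 describes the surgeries and their topology. In section 3 we show
that the curves avoid the surgery region. Section 4 compares the invariants of
two manifolds whose curves lie in a common piece. Theorems A and B follow in
section 5.

\section{Flops and small transitions}

Fix an embedding $M_s\subset\PP^N$. We write $I$ for the complex structure of
$\PP^N$, $M$ or $M_f$, and $\omega$ for the Fubini-Study form. We write $h$
for its class, and for the pullback of that class to any space mapping to
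$\PP^N$. At each point of $S$ choose holomorphic coordinates on $\PP^N$ in
which $M_s$ is given by
\begin{equation}\label{dp}
x^2=f(y,z,w)
\end{equation}
and the vanishing of the remaining coordinates.

A {\em ball neighborhood} $O$ of $S$ is a union of disjoint small open balls
in these coordinates, one about each point. We call $V=M_s-O$ a {\em core}. By
the cone structure of an isolated singularity \cite[section 2]{Mi}, a core is
a compact manifold with boundary and a deformation retract of $U$. Every
compact subset of $U$ lies in the interior of a core. The complementary piece
$W=p^{-1}(\overline O)$ of $M$ has the homology of $E$.

\begin{lemma}\label{top}
The maps $H_2(V)\to H_2(M)$ and $H_2(\partial W)\to H_2(W)=H_2(E)$ are
isomorphisms. The kernel $\Lambda$ of $p_*:H_2(M)\to H_2(M_s)$ is the image of
$H_2(E)$, and $c_1(M)$ vanishes on $\Lambda$.
\end{lemma}

\begin{proof}
For $j=2,3$, excision and duality give
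$H_j(M,V)=H_j(W,\partial W)=H^{6-j}(E)=0$. This proves the first assertion.
The description of $\Lambda$ follows from the exact sequence of $(M,E)$, since
$H_2(M,E)=H_2(M_s,S)=H_2(M_s)$. Finally, $M_s$ has hypersurface singularities,
so $K_{M_s}$ is a line bundle, and $K_M=p^*K_{M_s}$ because $E$ has complex
codimension two.
\end{proof}

The small resolution $p_f:M_f\to M_s$ is the {\em flop} of $p$ if there is a
divisor $D$ on $M$ such that $-D$ is $p$-ample and the proper transform of $D$
is $p_f$-ample. Lemma \ref{top} applies to $p_f$ as well. It defines
$\varphi:H_2(M)\cong H_2(V)\cong H_2(M_f)$, and
\begin{equation}\label{same}
(p_f)_*\varphi(A)=p_*A,\qquad c_1(\varphi(A))=c_1(A).
\end{equation}

We recall Koll\'ar's description of the flop (\cite[section 2]{K}; see also
the proof of \cite[Theorem 6.14]{KM}). Let $\iota$ be the involution
$x\mapsto-x$ of (\ref{dp}). Over a neighborhood of $S$, the map $p_f$ is
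isomorphic to $\iota\circ p$. In other words, there is a biholomorphism
$\sigma$ from a neighborhood of $W$ to a neighborhood of
$p_f^{-1}(\overline O)$ with $p_f\circ\sigma=\iota\circ p$. We put
$\Gamma_f=\sigma(\Gamma)$. This description is needed only for the exceptional
classes.

\begin{lemma}\label{flop}
If $c\in H_2(W)$ has image $A$ in $H_2(M)$, then $\sigma_*c=-\varphi(A)$ in
$H_2(M_f)$. In particular $\varphi([\Gamma])=-[\Gamma_f]$.
\end{lemma}

\begin{proof}
The group $H_2(W-E)=H_2(W)=H_2(E)$ is free. On $W-E\subset U$ the map $\sigma$
is $\iota$. So it suffices to show that $c+\iota_*c=0$ in $H_2(W-E,\QQ)$. We
may treat one singular point at a time. Represent $c$ in the part $G$ of
(\ref{dp}) that lies over a small punctured ball in the $(y,z,w)$-space. The
quotient $G/\iota$ is this punctured ball, so the $\iota$-invariant part of
$H_2(G,\QQ)$ is $H_2(S^5,\QQ)=0$.
\end{proof}

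We turn to transitions.

\begin{definition}\label{smoothing}
A {\em smoothing} of $M_s$ is a closed subset of $\PP^N\times[0,t_0)$, with
fibers $M_t$ and $M_0=M_s$, such that
\begin{itemize}
\item[(1)] away from $S\times\{0\}$ it is a smooth submanifold on which $t$ is
a submersion;
\item[(2)] near each point of $S\times\{0\}$ it is the restriction to real
$t\ge0$ of a flat holomorphic deformation of the germ of $M_s$ in $\PP^N$.
\end{itemize}
\end{definition}

For small $t>0$, the closed 6-manifold $M_t$ is complex near $S$ and has
nearly complex tangent spaces elsewhere. So $\omega$ makes it symplectic. The
manifolds $M_t$ form a symplectic deformation, and the {\em small transition}
$M_e$ is any one of them.

\begin{example}
A projective smoothing of $M_s$ satisfies Definition \ref{smoothing}, for the
embedding that comes with the family. Whether or not one exists, we can
replace (\ref{dp}) by $x^2=f(y,z,w)+t\rho$, where $\rho$ is a cut-off function
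supported in the chart and equal to $1$ near the singular point. Any other
local smoothing can be cut off in the same way. This glues local smoothings
into $M_s$, as in the symplectic transition of \cite[section 2]{LR}.
\end{example}

Let $O$ be a ball neighborhood. By (1) and isotopy extension, for small $t$
there is a smooth family of diffeomorphisms $\Phi_t$ of $\PP^N$ with
\begin{equation}\label{isotopy}
\Phi_0={\rm id},\qquad \Phi_t^{-1}(M_t)-O=M_s-O.
\end{equation}
This embeds the core $V=M_s-O$ in $M_e$. Up to isotopy, the embedding is
independent of the choices and compatible with enlarging the core. It defines
$\varphi_e:H_2(M)\cong H_2(V)\to H_2(M_e)$. Since $\Phi_t$ is isotopic to the
identity and $\Phi_t^*\omega$ tames $I$ on $V$,
\begin{equation}\label{samee}
h(\varphi_e(A))=h(A),\qquad c_1(\varphi_e(A))=c_1(A).
\end{equation}

\begin{lemma}\label{onto}
The map $\varphi_e$ is surjective, with kernel $\Lambda$.
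\end{lemma}

\begin{proof}
We have $M_e=V\cup F$, where $F$ is the union of the Milnor fibers of the
singular points. Each of these has the homotopy type of a bouquet of 3-spheres
\cite[Theorem 6.5]{Mi}. Hence $H_2(M_e,V)=H^4(F)=0$, which gives surjectivity.
Since $H_2(F)=0$, the Mayer-Vietoris sequence shows that the kernel is the
image of $H_2(\partial V)$. By Lemma \ref{top} this image is $\Lambda$.
\end{proof}

\section{Compactness theorems}

Throughout this section $Z_1,\dots,Z_l$ are compact submanifolds of $U$,
without boundary, of codimensions $d_i\ge3$. We assume that all their multiple
intersections are transverse, and we allow $l=0$. Put
$$
\delta=\sum_{i=1}^l(d_i-2).
$$
A map is called {\em constrained} if its image meets every $Z_i$. Stable maps
have connected domains.

\subsection{A dimension count}

A nonconstant $J$-holomorphic map from a closed connected Riemann surface is a
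branched cover of a {\em simple} one. The injective points of a simple map $v$,
those with $dv(z)\ne0$ and $v^{-1}(v(z))=\{z\}$, are dense
\cite[section 2.5]{MS}. We use the standard transversality theorem in the
following form (\cite[Theorem 4.60]{We}; see \cite[sections 3.2 and 3.4]{MS}
for a fixed domain).

\begin{theorem}\label{trans}
Let $X$ be a closed symplectic 6-manifold with a compatible almost complex
structure $I$, and let $\Omega\subset X$ be open. Fix countably many
submanifolds $Y\subset X^k$, where $k\ge0$ may vary. There are almost complex
structures $J$, arbitrarily $C^\infty$-close to $I$ and equal to $I$ outside
$\Omega$, with the following property. For each $Y$, each genus and each class
$C$, consider the $J$-holomorphic curves of class $C$ with smooth connected
domain and $k$ distinct marked points, which send an injective point into
$\Omega$ and the tuple of marked points into $Y$. They form a manifold of
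dimension
$$
2c_1(C)+2k-\operatorname{codim}Y.
$$
In particular there are none if this number is negative.
\end{theorem}

\begin{proposition}\label{count}
Fix $W=p^{-1}(\overline O)$. There are almost complex structures $J$ on $M$,
arbitrarily close to $I$ and equal to $I$ on $W$, with the following property.
Let $u_1,\dots,u_r$ be nonconstant $J$-holomorphic maps from closed connected
Riemann surfaces to $M$, none with image in $E$. Suppose that the union of
their images meets every $Z_i$ and that $2\sum_jc_1([u_j])\le\delta$. Then no
$u_j$ meets $E$.
\end{proposition}

\begin{proof}
Write $E$ as a finite union of submanifolds of real codimension at least four.
Apply Theorem \ref{trans} with $\Omega=M-W$. For $Y$ take all finite products,
including the empty one, in which each factor is one of these submanifolds or
an intersection of some of the $Z_i$.

Let $v_j$ be the simple map underlying $u_j$, so that $[u_j]=n_j[v_j]$ with
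$n_j\ge1$. If $v_j$ had image in $W$, then $p\circ v_j$ would be a holomorphic
map from a closed connected surface to a coordinate ball, hence constant. The
nonconstant map $v_j$ would then lie in $E$. Thus $v_j$ enters $\Omega$, and
it sends an injective point there.

Assign each index $i$ to one $j$ for which $v_j$ meets $Z_i$. Let $\delta_j$
be the sum of $d_i-2$ over the indices assigned to $j$. Put $\epsilon_j=1$ if
$v_j$ meets $E$, and $\epsilon_j=0$ otherwise. On the domain of $v_j$, mark a
point mapping to $Z_i$ for each assigned $i$, and a point mapping to $E$ if
$\epsilon_j=1$. The last point differs from the others, because
$Z_i\cap E=\emptyset$. It lowers the dimension in Theorem \ref{trans} by at
least $4-2=2$. A point chosen for a nonempty set $P$ of indices is marked once
and required to lie on $\bigcap_{i\in P}Z_i$. It lowers the dimension by
$\sum_{i\in P}d_i-2\ge\sum_{i\in P}(d_i-2)$. Since the marked curve exists,
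\begin{equation}\label{ineq}
2c_1([v_j])\ge\delta_j+2\epsilon_j.
\end{equation}
In particular $c_1([v_j])\ge0$. Therefore
$$
\delta\ \ge\ 2\sum_jn_jc_1([v_j])\ \ge\ 2\sum_jc_1([v_j])\ \ge\
\delta+2\sum_j\epsilon_j,
$$
and every $\epsilon_j$ is zero.
\end{proof}

\subsection{Curves in the singular 3-fold}

We use Gromov compactness in its usual form (see \cite[section 3]{RT1},
\cite[section 3]{RT2}).

\begin{theorem}\label{gromov}
Let $X$ be a closed symplectic manifold, and let $J_n\to J$ in $C^\infty$, with
$J$ tame. A sequence $u_n$ of nonconstant genus $g$ stable $J_n$-holomorphic
maps of bounded symplectic area has a subsequence converging to a genus $g$
stable $J$-holomorphic map $u$. The images converge in the Hausdorff distance.
For every open set containing the image of $u$, the maps $u_n$ of the
subsequence eventually lie in that set and are homologous to $u$ in it.
\end{theorem}

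We also need a way to patch almost complex structures. If $K$ is an
endomorphism of a real vector space with $K^2$ close to $-1$, put
$$
\langle K\rangle=K(-K^2)^{-1/2},
$$
using the binomial series in $1+K^2$. This is a complex structure which
depends smoothly on $K$. It preserves every $K$-invariant subspace, and it
equals $K$ on any such subspace on which $K^2=-1$.

Fix $J$ as in Proposition \ref{count}. The difference $J-I$ is supported in a
fixed compact subset of $U$, so $J$ also defines a structure on $M_f$. Extend
$J-I$ to a $C^0$-small endomorphism $Q$ of $T\PP^N$ which vanishes near $S$,
and put $\hat J=\langle I+Q\rangle$. Then $\hat J=I$ near $S$, and $\hat J$
restricts to $J$ on $U$. We take $J$ so close to $I$ that $\omega$ tames
$\hat J$, and that fixed K\"ahler forms on $M$ and $M_f$ tame $J$. The maps $p$
and $p_f$ are $(J,\hat J)$-holomorphic.

For the rest of this section fix a genus $g$ and a class $A_0\in H_2(M)$ with
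\begin{equation}\label{hyp}
h(A_0)>0,\qquad 2c_1(A_0)\le\delta.
\end{equation}
Let $\cK$ be the set of constrained genus $g$ stable $\hat J$-holomorphic maps
to $\PP^N$ which have image in $M_s$ and represent $p_*A_0\in H_2(M_s)$. Choose
an open neighborhood $R$ of $M_s$ in $\PP^N$ which retracts onto $M_s$. Two
cycles in $M_s$ that are homologous in $R$ are then homologous in $M_s$.

\begin{proposition}\label{sing}
There is a core $V$ whose interior contains the $Z_i$ and the images of all
maps in $\cK$. Consequently $\Int V$ contains the image of every constrained
genus $g$ stable $J$-holomorphic map to $M$ with class in $A_0+\Lambda$, and of
every such map to $M_f$ with class $\varphi(A_0)$.
\end{proposition}

\begin{proof}
Let $u\in\cK$. It is nonconstant and its domain is connected, so its image is
the union of the images of its nonconstant components. Near $S$ these
components are holomorphic in the usual sense. So each of them, after
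normalization, meets $S$ at finitely many points. Its composite with the
rational map $p^{-1}$ extends over those points, because $M$ is projective. We
obtain $J$-holomorphic maps $u_1,\dots,u_r$ to $M$, none contained in $E$,
whose images together meet every $Z_i$.

The class $\sum_j[u_j]-A_0$ is killed by $p_*$. By Lemma \ref{top},
$2\sum_jc_1([u_j])=2c_1(A_0)\le\delta$. Proposition \ref{count} shows that the
$u_j$ miss $E$, and so $u$ misses $S$.

All maps in $\cK$ have area $h(A_0)$. The conditions defining $\cK$ pass to
limits; for the homology class this follows from the choice of $R$. By Theorem
\ref{gromov}, the union of the images of the maps in $\cK$ is compact. It lies
in $U$, and the first assertion follows. For the second, compose the given map
with $p$ or $p_f$ and contract the unstable components. By Lemma \ref{top} and
(\ref{same}), the result belongs to $\cK$.
\end{proof}

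\subsection{Curves in the smoothing}

\begin{proposition}\label{smooth}
The core $V$ in Proposition \ref{sing} can be chosen so that $M_e$ has a tame
almost complex structure $J_e$ with the following properties. It equals $J$ on
$V$, and every constrained genus $g$ stable $J_e$-holomorphic map of class
$\varphi_e(A_0)$ has image in $\Int V$.
\end{proposition}

\begin{proof}
Write $V=M_s-O'$. Shrinking $O'$, we may assume that on a neighborhood of
$\overline{O'}$ we have $\hat J=I$ and $M_t$ is complex for all small $t$. Take
a ball neighborhood $O$ with $\overline O\subset O'$, and take $\Phi_t$ as in
(\ref{isotopy}) for $O$. Put
$$
X_t=\Phi_t^{-1}(M_t),\qquad I_t=\Phi_t^*I.
$$
For small $t>0$, the manifold $(X_t,\Phi_t^*\omega)$ is a copy of $M_e$. It
coincides with $M_s$ outside $O$, and it is $I_t$-complex in $O'$. Choose a
cut-off function $\chi$ supported in $O'$ and equal to $1$ on $O$, and set
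\begin{equation}\label{patch}
\hat J_t=\langle\,\chi I_t+(1-\chi)\hat J\,\rangle.
\end{equation}
Since $I_t\to I$ and $\hat J=I$ on $O'$, this is defined for small $t$, and
$\hat J_t\to\hat J$ in $C^\infty$. In particular $\Phi_t^*\omega$ tames
$\hat J_t$ for small $t$. The tangent spaces of $X_t$ are preserved by $I_t$ in
$O'$ and by $\hat J$ outside $O$. So they are preserved by $\hat J_t$
everywhere. The restriction $J_t$ of $\hat J_t$ to $X_t$ is therefore tame, and
it equals $J$ on $V$.

We claim that $J_e=J_t$ works for all small $t>0$. If not, there are $t_n\to0$
and constrained genus $g$ stable $J_{t_n}$-holomorphic maps $u_n$ to $X_{t_n}$,
of class $\varphi_e(A_0)$, which meet $\overline{O'}$. Regard them as
$\hat J_{t_n}$-holomorphic maps to $\PP^N$. Their area is $h(A_0)$, so a
subsequence converges to a stable $\hat J$-holomorphic map $u$. This map is
constrained, has image in $M_s$, and meets $\overline{O'}$.

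For large $n$ we have $X_{t_n}\subset R$. In $R$, the map $u$ is homologous to
$u_n$, and $u_n$ is homologous to a cycle in $V$ representing $A_0$. Hence $u$
represents $p_*A_0$, and $u\in\cK$. This contradicts Proposition \ref{sing}.
\end{proof}

\section{A comparison formula}

We first recall the definition of the invariants. Fix $g$ and $m\ge3$. Ruan
and Tian choose a finite cover of $\overline{\cM}_{g,m}$ which carries a
universal curve, and they embed that curve in a projective space $\PP$. These
choices do not involve the target.

Let $X$ be a closed symplectic 6-manifold with a tame almost complex structure
$J$. An {\em inhomogeneous term} is a smooth section $\nu$, over $\PP\times X$,
of the bundle of antilinear maps $T\PP\to TX$. A {\em $(J,\nu)$-map} is a map
$u$ from a fiber of the universal curve to $X$ such that
$$
\bar\partial_Ju(z)=\nu(z,u(z)).
$$
Let $Z_1,\dots,Z_m$ be closed cooriented submanifolds Poincar\'e dual to
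$\alpha_1,\dots,\alpha_m$. A {\em solution} is a $(J,\nu)$-map which sends the
$i$-th marked point into $Z_i$ for every $i$, and whose marked domain is smooth
and has no automorphisms.

\begin{theorem}[{\cite[Propositions 2.3, 2.4 and section 3]{RT2}}]\label{RT}
\leavevmode
\begin{itemize}
\item[(i)] Assume {\rm(\ref{dim})}. Take $(J,\nu)$ in a residual set of pairs,
and then move the $Z_i$ by generic small isotopies. The solutions of class $A$
form a finite set. Their signed number, divided by the degree of the cover, is
$\Psi^X_{(A,g,m)}(\{\alpha_i\})$. The sign of a solution is determined by the
linearization, at that solution, of the equation and the incidence conditions.
\item[(ii)] Theorem \ref{gromov} also holds for $(J_n,\nu_n)$-maps in a fixed
nonzero class when $(J_n,\nu_n)\to(J,0)$ in $C^\infty$.
\end{itemize}
\end{theorem}

In (i), the condition on the isotopies is that $\prod Z_i$ become transverse to
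countably many evaluation maps. It holds for the time-one flows of a residual
set of $m$-tuples of vector fields.

\begin{proposition}\label{compare}
Let $X$, $X'$ be closed connected symplectic 6-manifolds with tame almost
complex structures $J$, $J'$. Let $V$ be a compact 6-manifold with boundary,
embedded in both, on which $J=J'$. Let $\cA\subset H_2(X)$ and
$0\ne B\in H_2(X')$. For $1\le i\le m$, where $m\ge3$, let $\alpha_i$ and
$\alpha_i'$ match over $V$. Suppose that for $i\le l$ both are dual to a closed
oriented submanifold $Z_i\subset\Int V$, and that for $i>l$ they have degree at
most two. Assume:
\begin{itemize}
\item[(1)] a class in $H_2(V)$ maps into $\cA$ if and only if it maps to $B$;
\item[(2)] $\Int V$ contains the image of every genus $g$ stable holomorphic
map which meets $Z_1,\dots,Z_l$ and goes either to $X$ with class in $\cA$, or
to $X'$ with class $B$.
\end{itemize}
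Then
\begin{equation}\label{cmp}
\Psi^{X'}_{(B,g,m)}(\{\alpha_i'\})=\sum_{A\in\cA}\Psi^X_{(A,g,m)}(\{\alpha_i\}),
\end{equation}
and the sum has finitely many nonzero terms.
\end{proposition}

\begin{proof}
{\bf Step 1: the remaining cycles.} Let $i>l$. By multilinearity we may assume
that $\alpha_i$, $\alpha'_i$ are integral classes with the same integral
restriction to $V$, and that they equal $1$ if the degree is zero. In degree
zero take $Z_i=X$ and $Z'_i=X'$. In degree one or two, the classes are given by
maps to $S^1$ or $\PP^4$ respectively. The two maps are homotopic on $V$, so we
may take them smooth and equal on $V$. Let $Z_i$, $Z'_i$ be the preimages of a
point or hyperplane transverse to both. For $i\le l$ put $Z_i'=Z_i$. Now $Z_i$
and $Z_i'$ agree in $V$ for all $i$.

\medskip\noindent
{\bf Step 2: small perturbations.} By (1), the two sets of stable maps in (2)
are the same set of maps to $\Int V$. Apply Theorem \ref{gromov} in $X'$. It
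shows that their images lie in an open set $V_0$ with closure in $\Int V$, and
that their classes form a finite set $\cC\subset H_2(V)$. Let
$\cA_0\subset\cA$ be the image of $\cC$.

For each $A\in\cA-\cA_0$, Theorem \ref{RT}(ii) shows that a sufficiently small
perturbation of $(J,0,\{Z_i\})$ has no solutions of class $A$. So these classes
contribute zero to (\ref{cmp}). For $A\in\cA_0$ we have $c_1(A)=c_1(B)$, and we
may assume that (\ref{dim}) holds, since otherwise both sides vanish.

By Theorem \ref{RT}(ii) again, all sufficiently small perturbations of
$(J,0,\{Z_i\})$ and $(J',0,\{Z'_i\})$ have the following property:
\begin{itemize}
\item[$(*)$] every solution in $X$ with class in $\cA_0$, and every solution in
$X'$ with class $B$, lies in $V_0$ and represents a class in $\cC$.
\end{itemize}
Indeed, a sequence of solutions violating $(*)$, for perturbations tending to
zero, would have a subsequence converging to one of the stable maps in (2).

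\medskip\noindent
{\bf Step 3: a common generic perturbation.} The pairs near $(J,0)$ are
parametrized by
$$
(L,\mu)\longmapsto(e^LJe^{-L},\,e^L\mu),
$$
where $L$ is an endomorphism of $TX$ anticommuting with $J$, and $\mu$ is an
inhomogeneous term for $J$. Let $\cP$ be the Fr\'echet space of all $(L,\mu)$,
and let $\cP'$ be its analogue for $X'$. Consider the closed subspace of
$\cP\times\cP'$ on which the two components agree over $V$. It surjects onto
each factor, because smooth sections over $V$ extend. By the open mapping
theorem both projections are open, so they pull residual sets back to residual
sets. By Baire's theorem there are arbitrarily small perturbations which are
generic on both $X$ and $X'$ and which agree over $V$.

Fix such perturbations. The same argument gives small generic vector fields on
$X$ and $X'$ which agree on $V$. After we move the $Z_i$ and $Z_i'$ by their
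flows, these cycles still agree in $V_0$.

The equations and incidence conditions on $X$ and $X'$ now coincide in $V_0$.
By $(*)$, the solutions in $X$ with class in $\cA_0$ are exactly the solutions
in $X'$ with class $B$. Their linearizations, and hence their signs, are the
same. Theorem \ref{RT}(i) gives (\ref{cmp}).
\end{proof}

\section{Proofs of the main theorems}

We begin with reductions common to (\ref{A1}) and (\ref{B}). For (\ref{A1}) put
$A_0=A$. For (\ref{B}) use Lemma \ref{onto} to choose $A_0$ with
$\varphi_e(A_0)=B$, so that $\varphi_e^{-1}(B)=A_0+\Lambda$. By (\ref{same})
and (\ref{samee}), all classes in either formula have the same values of $h$
and $c_1$ as $A_0$.

Suppose first that $h(A_0)\le0$. A nonconstant $I$-holomorphic stable map to
$M$ or $M_f$ with $h\le0$ is contracted in $\PP^N$. Its class is therefore
$[\Gamma]$ or $[\Gamma_f]=\varphi(-[\Gamma])$ for an exceptional curve
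$\Gamma$. The hypothesis of (\ref{A1}) excludes these classes and the zero
class, so both sides of (\ref{A1}) vanish. The right side of (\ref{B}) vanishes
because $\varphi_e([\Gamma])=0\ne B$. The left side vanishes because $B$ is a
nonzero class of nonpositive symplectic area.

So let $h(A_0)>0$. By (\ref{div}), we may add three insertions equal to $h$ and
assume $m\ge3$. We may also assume (\ref{dim}), since otherwise all terms
vanish. Order the insertions so that those of degree at least three are the
first $l$. For $j\le3$, the space $H_j(U,\RR)$ is spanned by closed oriented
submanifolds \cite{Th}. By multilinearity, we may assume that for $i\le l$ both
$\alpha_i$ and $\alpha'_i$ are dual to such a submanifold $Z_i\subset U$. We put
the $Z_i$ in general position. Then
$$
\delta=\sum_{i\le l}(\deg\alpha_i-2)\ \ge\ \sum_{i\le m}(\deg\alpha_i-2)
=2c_1(A_0).
$$
Thus (\ref{hyp}) holds, and we choose $J$ as in section 3.

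\begin{proof}[\bf Proof of Theorem A]
Take the core $V$ of Proposition \ref{sing}. Apply Proposition \ref{compare} to
$(M,J)$ and $(M_f,J)$, with $\cA=\{A\}$ and $B=\varphi(A)$. Condition (1) is
the definition of $\varphi$, and condition (2) is Proposition \ref{sing}. This
proves (\ref{A1}).

For (\ref{A2}) we compare the other pieces of the two manifolds. Apply
Proposition \ref{compare} to $(M,I)$ and $(M_f,I)$, with $W$ in the role of
$V$, embedded in $M_f$ by $\sigma$. Take $\cA=\{n[\Gamma]\}$, $B=n[\Gamma_f]$
and $l=0$. Condition (1) follows from Lemma \ref{flop}. Condition (2) holds
because $h$ vanishes on these classes, so their stable maps lie in $E$ or
$E_f$. Let $\alpha$ be a K\"ahler class on $M$, and define
$\alpha'\in H^2(M_f,\RR)$ by $\alpha'\circ\varphi=-\alpha$. By Lemma
\ref{flop}, these classes match over $W$. Hence
$$
\Psi^M_{(n[\Gamma],g,3)}(\alpha,\alpha,\alpha)
=\Psi^{M_f}_{(n[\Gamma_f],g,3)}(\alpha',\alpha',\alpha').
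$$
Since $\alpha'([\Gamma_f])=\alpha([\Gamma])>0$, formula (\ref{A2}) follows from
(\ref{div}).
\end{proof}

\begin{remark}
Formula (\ref{A2}) is also true for $n=0$ and $g\ge2$. In that case the
invariant is a universal multiple of the Chern number $c_3-c_1c_2$ \cite{GP}.
The Euler number $c_3$ is unchanged because $E\cong E_f$, and
$c_1c_2=24\chi({\mathcal O})$ is a birational invariant.
\end{remark}

\begin{remark}
In \cite{LR}, the set $E$ is first split into disjoint $(-1,-1)$-curves by
Wilson's small almost complex deformation \cite{Wi}. If only those curves are
called exceptional, then (\ref{A1}) is also asserted for any $A\in\Lambda$
which is not a multiple of one of their classes. In this case both sides are
zero. For the deformed structure, neither $A$ nor $-A$ contains a stable map,
so the invariants of $M$ in these classes vanish. If $\varphi(A)$ contains an
$I$-holomorphic stable map, then (\ref{A2}) gives
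$\Psi^{M_f}_{(\varphi(A),g)}=\Psi^M_{(-A,g)}=0$. Insertions change nothing:
one of degree at least three is dual to a cycle missing $E_f$, and if there is
none, then (\ref{dim}) and (\ref{div}) apply.
\end{remark}

\begin{proof}[\bf Proof of Theorem B]
Take $V$ and $J_e$ from Proposition \ref{smooth}. Apply Proposition
\ref{compare} to $(M,J)$ and $(M_e,J_e)$, with
$\cA=\varphi_e^{-1}(B)=A_0+\Lambda$. Condition (1) is the definition of
$\varphi_e$. Condition (2) holds on $M$ by Proposition \ref{sing}, and on $M_e$
by Proposition \ref{smooth}. This gives (\ref{B}) and the finiteness of the
sum.
\end{proof}

\end{document}
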